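\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{cite}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}

\newcommand{\ep}{\epsilon}
\newcommand{\R}{{\bf R}}
\newcommand{\xb}{\mathbf{x}}
\newcommand{\ti}{\tau_\infty}

\numberwithin{equation}{section}

\title[Magma solitary waves of prescribed speed]{Existence and uniqueness of magma solitary waves of prescribed speed}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study radially symmetric solitary waves of the magma equation, a model for the porosity of partially molten rock. For every permeability exponent $n>1$ and every dimension $d\ge2$, we prove that there is a solitary wave at each speed $c>n$, and that it decays exponentially. In dimensions two through six, with constant bulk viscosity, we prove that this wave is unique and that no other speed occurs. This classification fails in every dimension $d\ge7$, where there is a continuum of algebraically decaying waves of speed $n$.
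\end{abstract}

\maketitle

\section{Introduction}

When mantle rock begins to melt, the melt percolates through a solid matrix which itself creeps like a very viscous fluid. Two-phase models of this process are due to McKenzie \cite{McK} and to Scott and Stevenson \cite{SS84,SS86}. They predict that melt collects into pulses of high porosity which rise without changing shape. In this paper we ask, for the standard scalar model, at which speeds such a pulse can travel and whether the speed determines the pulse.

\subsection{The Scalar Magma Equation}

At small porosity, and in the absence of melting and of large scale shear, the two-phase models reduce to
\begin{equation}\label{magma}
\phi_t+\partial_{x_d}(\phi^n)-\nabla\cdot\big(\phi^n\nabla(\phi^{-m}\phi_t)\big)=0,\qquad \xb\in\R^d;
\end{equation}
see \cite{SS84,BR,SimSp}. Here $\phi>0$ is the rescaled porosity, $\phi^n$ is the permeability, and $\phi^{-m}$ is the bulk viscosity of the matrix. We assume throughout that
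\[
d\ge2,\qquad n>1,\qquad 0\le m\le1 .
\]
The principal case is that of constant bulk viscosity, $m=0$.

\begin{definition}
A \emph{profile of speed $c$} is a smooth, even, positive, nonconstant function $Q(R)$, with $Q(R)\to1$ as $R\to\infty$, such that $Q(|\xb-ct{\bf e}_d|)$ solves \eqref{magma}. It is a \emph{solitary wave} if $Q_R<0$ for all $R>0$.
\end{definition}

Fixing the limit at one is a normalization. After a rescaling of space and time, multiplying $\phi$ by $a>0$ multiplies speeds by $a^{n-1}$. The speed of the same wave, rescaled to have height one, is therefore
\[
\hat c:=c/Q(0)^{n-1}.
\]

\subsection{Properties of the Solitary Waves}

For $d=1$ the profile equation reduces to a quadrature, which gives a solitary wave at each speed $c>n$; see \cite{NM}, and \cite{SW} for stability. For $d\ge2$ it is a nonautonomous equation of third order. Its solutions have been computed for $d=2,3$ in \cite{SS86,BL,WS,SimSp}, and they serve as benchmarks for magma dynamics codes \cite{SimSp}. In such a benchmark one prescribes $c>n$ and takes for granted that there is exactly one wave of that speed.

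The closest rigorous result is due to Ambrose, Simpson, Wright and Yang \cite[Theorem 1.2]{ASWY}. For $m=0$, $n\in[2,3]$ and any $d$, they construct a solitary wave for each $\hat c\in[1.55,n)$. As they point out, their shooting argument does not control the limit at infinity. It thus gives neither a wave of prescribed speed $c$ nor exponential decay. They show that $c>n$ would imply exponential decay, and they expect this inequality to hold for most, and possibly all, of their waves. Uniqueness is not addressed. The local well-posedness theory of \cite{ASWY} has since been extended to rough data \cite{BBK}, but we know of no later work on these questions about the waves.

\subsection{Main Results}

Our first result holds in every dimension.

\begin{theorem}\label{t:exist}
Let $d\ge2$, $n>1$ and $0\le m\le1$.
\begin{enumerate}
\item For every $c>n$ there is a solitary wave of speed $c$. There is none of speed $c<n$.
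\item Every profile of speed $c\ge n$ is a solitary wave. If $c>n$, then
\[
\lim_{R\to\infty}R^{(d-1)/2}e^{\sqrt{1-n/c}\,R}\,\big(Q(R)-1\big)
\]
exists and is finite and positive.
\item If $n+m\ge2$, the values of $\hat c$ attained by solitary waves are exactly those in $(0,n)$.
\end{enumerate}
\end{theorem}

Part (3) extends the theorem of \cite{ASWY} to the optimal range of $\hat c$. Our second result is uniqueness.

\begin{theorem}\label{t:unique}
Let $2\le d\le6$, $n>1$ and $0\le m\le 1$, and assume that
\begin{equation}\label{hyp}
m=0\qquad\text{or}\qquad n+m\ge2 .
\end{equation}
Then for every $c>n$ there is exactly one profile of speed $c$.
\end{theorem}

The third result settles the remaining speed.

\begin{theorem}\label{t:crit}
Let $d\ge2$, $n>1$ and $0\le m\le1$.
\begin{enumerate}
\item If $d\le6$, there is no profile of speed $n$.
\item If $d\ge7$, there is $c_*<n$ such that every $\hat c\in(c_*,n)$ is attained by a solitary wave, and every solitary wave with $\hat c>c_*$ has speed $n$. Each of these waves satisfies $M^{-1}R^{2-d}\le Q(R)-1\le MR^{-2}$ for $R\ge1$, with some $M>0$.
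\end{enumerate}
\end{theorem}

Thus, for the equation considered in \cite{ASWY}, with any $n>1$ and $2\le d\le6$, the solitary waves are in one-to-one correspondence with the speeds $c\in(n,\infty)$. The waves constructed in \cite{ASWY} all decay exponentially if and only if $d\le6$. The threshold is suggested by the formal small amplitude limit $\Delta u-u+u^2=0$, whose nonlinearity is Sobolev critical when $d=6$.

As in \cite{ASWY}, we shoot from the origin and use the height of a monotone profile as an independent variable. We shoot in two parameters at once, a topological method that goes back to McLeod and Serrin \cite{MS}. The idea of proving uniqueness by comparing two solutions at equal heights is due to Peletier and Serrin \cite{PS}; see \cite{Kwong,ST} for the uniqueness theory of second order equations. When $m=1$, the profile equation integrates to a semilinear equation for $Q^{n/2}$, which is the setting of that theory. When $m<1$, a nonlocal term remains. The main new step is a pointwise inequality, Proposition \ref{p:key}, under which the third order equation obeys a comparison principle.

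\subsection{Outline}
Section \ref{s:profile} reformulates the profile equation and establishes monotonicity and decay. Theorems \ref{t:exist}, \ref{t:unique} and \ref{t:crit} are proved in Sections \ref{s:exist}, \ref{s:unique} and \ref{s:crit}. Section \ref{s:disc} lists what remains open. The letter $M$ denotes positive constants which may change from line to line.

\section{The Profile Equation}\label{s:profile}

\subsection{Reformulation as an Initial Value Problem}

Put $h=-Q^{-m}Q_R/R$. Then $\phi^{-m}\phi_t=c(x_d-ct)h$, and \eqref{magma} becomes
\begin{equation}\label{heq}
c\,(R^{d+1}Q^nh_R)_R=R^{d+1}Q^m\big(c-nQ^{n-1}+cnQ^{n-1}h\big)h .
\end{equation}
A solitary wave has $h>0$ for $R>0$. This rules out $c=0$. It also rules out $c<0$, since $h$ would then increase and $Q$ could not have a positive limit. From now on $c>0$. Define
\[
\ep=\frac{1-m}{n}\in[0,1),\qquad \delta=\frac{n-1}{n},\qquad q=\Big(\frac cn\Big)^{\frac1{n-1}},
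\]
and change variables by
\[
Q=qe^{-\tau/n},\qquad r=q^{(m-n)/2}R,\qquad H=ch .
\]
With the abbreviations $\rho=e^{\delta\tau}$ and $p=1-\rho$, we obtain
\begin{subequations}\label{IVP}
\begin{gather}
\tau_r=re^{\ep\tau}H,\qquad (r^{d+1}e^{-\tau}H_r)_r=r^{d+1}e^{(\ep-1)\tau}(H-p)H,\label{ODE}\\
\tau(0)=\tau_0,\qquad H(0)=H_0,\qquad H_r(0)=0 .
\end{gather}
\end{subequations}
The speed no longer appears. Profiles correspond to solutions with $H\not\equiv0$ for which $\tau$ has a finite limit $\ti$ as $r\to\infty$, and then
\begin{equation}\label{speeds}
c=ne^{\delta\ti},\qquad \hat c=ne^{\delta\tau_0}.
\end{equation}
Note that $m=0$ means $\ep+\delta=1$, and that $n+m\ge2$ means $\delta\ge\ep$.

In integrated form, \eqref{IVP} is a Volterra system with the bounded kernel $(s/r)^{d+1}$. By the usual contraction argument, it has a unique maximal solution, which is smooth and even in $r$ and depends continuously on $(\tau_0,H_0)$. The same holds for the system satisfied by $(\tau,H/H_0)$, which makes sense at $H_0=0$ as well. Since $H$ solves a linear second order equation, its zeros are simple unless $H\equiv0$.

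We will work with the quantities
\[
U=r^2e^{\ep\tau}H^2,\qquad V=r^{1-d}(r^dH)_r,\qquad Y=-(rH)_r,\qquad F=V-\tfrac12U .
\]
Thus $Y=(d-1)H-V$, and \eqref{ODE} gives
\begin{equation}\label{UVY}
\begin{aligned}
U_r&=\tau_r(\ep U-2Y), &\qquad V_r&=\tau_r\big(V-p-(d-1)H\big),\\
Y_r&=\tau_r(Y+p)+(d-1)H_r, & F_r&=-\tau_r\big(p+\tfrac\ep2U\big).
\end{aligned}
\end{equation}
Let
\[
E(x)=\frac{e^{-\ep x}-e^{-x}}{1-\ep},
\]
so that $E'+E=e^{-\ep x}$, and $0\le E\le\min\{1,xe^{-\ep x}\}$ for $x\ge0$. For any constant $\tau_1$, with $x=\tau-\tau_1$, equations \eqref{UVY} yield
\begin{equation}\label{ident}
\big(\tfrac12e^{-\ep x}U+E(x)Y\big)_r=E(x)\big(p\,\tau_r+(d-1)H_r\big).
\end{equation}

\subsection{Monotonicity}

\begin{lemma}\label{l:mono}
If $H\not\equiv0$ and $\tau\to\ti\in[0,\infty)$ as $r\to\infty$, then $H>0$ everywhere.
\end{lemma}

\begin{proof}
It is enough to show that $\tau_r\ge0$. Suppose that $\tau_r<0$ at some point. Let $r_1\ge0$ be the last zero of $\tau_r$ before that point, and put $\tau_1=\tau(r_1)$ and $x=\tau-\tau_1$. The function $I=\frac12e^{-\ep x}U-E(x)V$ vanishes at $r_1$, and by \eqref{ident},
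\[
I(r)=\int_{\tau_1}^{\tau(r)}E(s-\tau_1)p(s)\,ds-(d-1)\int_{r_1}^rE'(x)\,\tau_rH\,dr .
\]
Here $\tau_rH\ge0$, while $E\le0<E'$ for $x\le0$. At a first return of $\tau$ to $\tau_1$ we would have $U/2=I<0$. So $\tau<\tau_1$ for all $r>r_1$.

The first integral therefore tends to $\int_{\ti}^{\tau_1}|E|\,p\,ds\le0$, and $\limsup I<0$. Since $I\ge|E(x)|V$ and $E(x)$ is bounded, $\limsup V<0$. Then $\limsup H<0$, which contradicts the convergence of $\tau$.
\end{proof}

A solution with $H>0$ cannot cease to exist at a finite $r$ while $\tau$ stays bounded. Indeed, $\tau_r$ is then integrable, and Gronwall's inequality applies to $(H,V)$, by \eqref{UVY} and $rH_r=V-dH$.

\begin{lemma}\label{l:escape}
Let $r_1>0$, and suppose that $H>0$ on $[0,r_1]$.
\begin{enumerate}
\item If $H_0\ge p(\tau_0)$ or $H_r(r_1)\ge0$, then $H_r>0$ for all $r>r_1$.
\item If $\tau(r_1)>0$ and $Y(r_1)<0$, then $Y<0$ for all $r>r_1$.
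\end{enumerate}
In both cases $H$ stays positive, $Y$ is eventually negative, and $\tau$ is unbounded.
\end{lemma}

\begin{proof}
In case (1) there is $r_2\in[0,r_1]$ at which $H_r=0$ and $H\ge p$. If $H_0\ge p(\tau_0)$ we take $r_2=0$, and otherwise we take the first positive zero of $H_r$. If $H=p$ at $r_2$, then the first derivative of $H-p$ there is positive (the second, if $r_2=0$). So $H>p$ and $H_r>0$ just after $r_2$. Both inequalities persist, by \eqref{ODE} and because $p$ decreases.

In case (2), at a first zero of $Y$ after $r_1$ we would have $H_r=-H/r<0$ and $p<0$. Then $Y_r<0$ by \eqref{UVY}, which is impossible.

In both cases $rH$ eventually increases, and the last assertion follows.
\end{proof}

\begin{definition}
A maximal solution of \eqref{IVP} is \emph{admissible} if $H>0$ everywhere and $Y\ge0$ wherever $\tau>0$. For such a solution we put $\ti=\sup\tau$, and we call it a \emph{wave} if $\ti<\infty$.
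\end{definition}

By Lemma \ref{l:escape}, waves correspond exactly to solitary waves of \eqref{magma}. Moreover, every admissible solution satisfies
\begin{equation}\label{adm}
\tau_0<0,\qquad 0<H_0<p(\tau_0)<1,\qquad H_r<0\ \text{ for } r>0 .
\end{equation}

Along an admissible solution we use $\tau\in[\tau_0,\ti)$ as the independent variable, and a prime denotes $d/d\tau$. Put
\[
z=-H'/H>0,\qquad C=(d+2)z+1 .
\]
Then $rH_r=-zU$, so $zU=dH-V$, and \eqref{UVY} gives
\begin{subequations}\label{sys}
\begin{gather}
U'=2H+(\ep-2z)U=\ep U-2Y,\qquad F'=-p-\tfrac\ep2U,\label{Ueq}\\
z'=2z^2+(1-\ep)z-\frac{CH-p}{U}.\label{zeq}
\end{gather}
\end{subequations}
Computing $\tau_{rr}(0)$ and $H_{rr}(0)$ from \eqref{ODE} shows that $z$ is continuous up to $\tau_0$, and that
\begin{equation}\label{origin}
U=0,\qquad F=dH_0,\qquad CH_0=p\qquad\text{at }\tau=\tau_0 .
\end{equation}
Finally, let $\tau_2\in(0,\ti)$ and $\tau\in[\tau_0,\tau_2)$. Integrating \eqref{ident} and using $Y(\tau_2)\ge0$ and $H_r\le0$, we find
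\begin{equation}\label{Ulower}
U(\tau)\ge-2\int_\tau^{\tau_2}E(s-\tau)p(s)\,ds .
\end{equation}

\subsection{Behavior at Infinity}

Consider a wave. As $H$ decreases and $rH$ is integrable, $r^2H\to0$, and hence $U\to0$. By \eqref{UVY}, $V$ has a limit, which is zero because $H\to0$. So $Y$ and $F$ tend to zero too. Integrating \eqref{UVY} and \eqref{ident} gives
\begin{subequations}\label{rep}
\begin{align}
V(\tau)&=\int_\tau^{\ti}e^{\tau-s}\big(p+(d-1)H\big)\,ds,\label{Vrep}\\
U(\tau)&=2\int_\tau^{\ti}E(s-\tau)\big((d-1)zH-p\big)\,ds,\label{Urep}\\
F(\tau)&=\int_\tau^{\ti}\big(p+\tfrac\ep2U\big)\,ds .\label{Frep}
\end{align}
\end{subequations}
We write $\xi=\ti-\tau$ and $u=\int_\tau^{\ti}e^{-\ep s}ds$. As a radial function on $\R^d$, $u$ satisfies
\begin{equation}\label{ueq}
u_r=-rH,\qquad -\Delta u=V .
\end{equation}

\begin{lemma}\label{l:alg}
Every wave has $\ti\ge0$. If $\ti=0$, then for $r\ge1$,
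\[
H\le M\xi r^{-2},\qquad M^{-1}r^{2-d}\le\xi\le Mr^{-2}.
\]
\end{lemma}

\begin{proof}
Suppose that $\ti\le0$. By \eqref{Vrep}, $V\ge M^{-1}\int_\tau^{\ti}p\,ds$, and this lower bound is positive and decreasing in $r$. Since $(r^dH)_r=r^{d-1}V$, we get $\int_\tau^{\ti}p\,ds\le MH$. We also see that $r^dH$ increases, so that
\[
\xi(r)\ge M^{-1}\int_r^{2r}sH(s)\,ds\ge M^{-1}r^2H(r)\ge M^{-1}r^{2-d}.
\]
Hence $\int_\tau^{\ti}p\,ds\le M\xi r^{-2}$. This forces $p(\ti)=0$, that is, $\ti=0$. The integral is then comparable to $\xi^2$, which gives $\xi\le Mr^{-2}$.
\end{proof}

When $\ti>0$, put $b=-p(\ti)=c/n-1$ and $\kappa=(be^{\ep\ti})^{1/2}$. Note that $\kappa r=\sqrt{1-n/c}\,R$. Let $K(r)$ be the decaying radial solution of $\Delta K=\kappa^2K$ on $r>0$. It is given by a modified Bessel function, and we normalize it so that
\begin{equation}\label{bessel}
K\sim r^{-(d-1)/2}e^{-\kappa r},\qquad -\frac{K_r}{K}=\kappa+\frac{d-1}{2r}+O(r^{-2}).
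\end{equation}

\begin{lemma}\label{l:exp}
For each wave with $\ti>0$ there is $\beta>0$ such that
\begin{equation}\label{asym}
u=\beta K\big(1+O(e^{-\kappa r/2})\big),\qquad u_r=\beta K_r\big(1+O(e^{-\kappa r/2})\big).
\end{equation}
The pair $(\ti,\beta)$ determines the wave. Moreover, as $\xi\to0$,
\begin{equation}\label{tail}
U\sim b\xi^2,\qquad Y\sim b\xi,\qquad F\sim-b\xi,\qquad z\sim1/\xi .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{Vrep} and \eqref{ueq}, $\Delta u=(\kappa^2+O(u+H))u$. The maximum principle gives $u=O(e^{-\kappa r/2})$. The same bound holds for $H$, since $H$ decreases and so $(r-1)H(r)\le u(r-1)$. Thus $u$ solves a linear equation $\Delta u=(\kappa^2+O(e^{-\kappa r/2}))u$. Variation of constants from infinity produces a solution of this equation satisfying \eqref{asym} with $\beta=1$, and every solution independent of it is unbounded. This proves \eqref{asym}.

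In particular $H=-u_r/r=o(\xi)$. So \eqref{rep} gives $V\sim-b\xi$ and $U\sim b\xi^2$, and \eqref{tail} follows.

Now fix $\ti$, so that $\tau$ is a given function of $u$. The vector $X=(u,u_r,V)$ solves the first order system determined by
\[
u_{rr}=-V-\frac{d-1}{r}u_r,\qquad V_r=-e^{\ep\tau}u_r\Big(V-p+\frac{d-1}{r}u_r\Big).
\]
As $X\to0$ and $r\to\infty$, its Jacobian tends to a matrix with eigenvalues $0$ and $\pm\kappa$. In a suitable norm, the difference $D$ of the vectors $X$ of two waves therefore satisfies $|D|_r\ge-(\kappa+o(1))|D|$. If the waves have the same $\beta$, then $D=O(e^{-3\kappa r/2})$, and so $D\equiv0$.
\end{proof}

\section{Existence}\label{s:exist}

By \eqref{speeds}, prescribing the speed amounts to prescribing $\ti$.

\begin{proposition}\label{p:exist}
For every $\tau_0<0$, some $H_0$ gives an admissible solution. For every $\tau_*>0$, there is a wave with $\ti=\tau_*$.
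\end{proposition}

We first study how $\ti$ depends on the data.

\subsection{A Priori Estimates}

\begin{lemma}\label{l:cont}
On the set of data $(\tau_0,H_0)$ of admissible solutions, the following hold.
\begin{enumerate}
\item The function $\ti$ is continuous, with values in $[0,\infty]$.
\item $\ti\to0$ as $\tau_0\to0$, uniformly in $H_0$.
\item If $\delta\ge\ep$, then $\ti<\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Continuous dependence shows that $\ti$ is lower semicontinuous. If it were not upper semicontinuous, there would be a wave and a number $\tau_2>\ti\ge0$ such that the wave is a limit of admissible solutions that all pass $\tau_2$. Inequality \eqref{Ulower} holds for these solutions, and at each fixed $r$ it passes to the limit. Letting $r\to\infty$ then gives $0\ge-\int_{\ti}^{\tau_2}E(s-\ti)p(s)\,ds$, which is false.

(2) Fix $\tau_2>0$. If $\ti>\tau_2$, then \eqref{Ulower} gives $\int_{\tau_0}^{\tau_2}E(s-\tau_0)p(s)\,ds\ge0$. This fails when $\tau_0$ is close to zero.

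(3) If $\ti=\infty$, take $\tau=0$ in \eqref{Ulower} and let $\tau_2\to\infty$. For $\delta\ge\ep$ the right side tends to $+\infty$, which is absurd.
\end{proof}

\begin{lemma}\label{l:large}
Among admissible solutions, $\ti\to\infty$ as $\tau_0\to-\infty$, uniformly in $H_0$.
\end{lemma}

\begin{proof}
Suppose that there is a sequence of waves with $\tau_0\to-\infty$ and $\ti$ bounded. Write $x=\tau-\tau_0$. Since $U(\tau_0)=0$, \eqref{Urep} gives
\begin{equation}\label{balance}
(d-1)\int_{\tau_0}^{\ti}E(x)|H'|\,d\tau=\int_{\tau_0}^{\ti}E(x)p\,d\tau\longrightarrow\int_0^\infty E\,dx=\frac1\ep\in(1,\infty].
\end{equation}
The left side is at most $d-1$ by \eqref{adm}, so we may assume that $\ep>0$. Choose $x_1$ such that $(d-1)E\le\frac12$ on $[x_1,\infty)$, and let $\eta=\frac1{4(d-1)}$. Far along the sequence, \eqref{balance} shows that $H$ drops by at least $2\eta$ on $0\le x\le x_1$. Hence $H\le1-2\eta$ for $x\ge x_1$. Also $p\to1$ on bounded intervals of $x$. So on any fixed bounded interval in $[x_1,\infty)$ we eventually have $p-H\ge\eta$.

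Put $G=U/H$ and $\sigma=U/H^2$. Both vanish at $x=0$, and
\[
G'=2+(\ep-z)G\le2+G,\qquad \sigma'=2/H+\ep\sigma\ge2 .
\]
Thus $G\le2e^x$ and $\sigma\ge2x$. Wherever $p-H\ge\eta$, equation \eqref{zeq} gives
\[
z'\ge2z^2-\frac{(d+2)z}{G}+\frac{\eta\sigma}{G^2}\ge z^2+\frac{2\eta x-(d+2)^2/4}{G^2}.
\]
The right side is at least $z^2+e^{-2x}$ once $x\ge x_2$, for a fixed $x_2\ge x_1$. Every positive solution of $z'\ge z^2+e^{-2x}$ starting at $x_2$ blows up before some fixed $x_3$. This is a contradiction, because $z$ is finite for $0\le x<\ti-\tau_0$ and $\ti-\tau_0\to\infty$.
\end{proof}

\subsection{Proofs of Proposition \ref{p:exist} and Theorem \ref{t:exist}}

\begin{proof}[Proof of Proposition \ref{p:exist}]
In the strip $\tau_0<0$, $0\le H_0\le1$, define two sets of data. Let $A$ consist of those for which $H/H_0$ has a zero. Let $B$ consist of those for which, at some $r_1$, we have $H>0$ on $[0,r_1]$, $\tau(r_1)>0$ and $Y(r_1)<0$. Both sets are relatively open, and they are disjoint by Lemma \ref{l:escape}. The complement $W$ of their union is the set of admissible data.

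When $H_0=0$, the function $v=H/H_0$ solves the Bessel equation
\[
v_{rr}+\frac{d+1}rv_r+e^{\ep\tau_0}p(\tau_0)v=0,
\]
so it has a zero. Thus $A$ contains the edge $H_0=0$. By Lemma \ref{l:escape}, $B$ contains the edge $H_0=1$. Each vertical segment is connected, so it meets $W$. This proves the first assertion.

Now fix $\tau_*>0$. The function $f=\min\{\ti,2\tau_*\}-\tau_*$ is continuous on $W$. By Lemmas \ref{l:cont} and \ref{l:large}, we can choose $L$ so large that $f>0$ when $\tau_0=-L$ and $f<0$ when $\tau_0=-1/L$. Let $\Pi=[-L,-1/L]\times[0,1]$. Using Tietze's theorem, extend $f$ from $W\cap\Pi$ to the two vertical edges, keeping these signs, and then to all of $\Pi$. The function
\[
g=\operatorname{dist}(\cdot,\Pi\setminus B)-\operatorname{dist}(\cdot,\Pi\setminus A)
\]
is negative on the bottom edge, positive on the top edge, and zero only on $W$. By the Poincar\'e--Miranda theorem, $f$ and $g$ have a common zero. It is the datum of a wave with $\ti=\tau_*$.
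\end{proof}

\begin{proof}[Proof of Theorem \ref{t:exist}]
We use \eqref{speeds}. Part (1) follows from Proposition \ref{p:exist} and Lemma \ref{l:alg}. Part (2) follows from Lemmas \ref{l:mono} and \ref{l:exp}, since $Q=e^{\xi/n}$. Part (3) follows from Proposition \ref{p:exist}, Lemma \ref{l:cont}(3) and \eqref{adm}.
\end{proof}

\section{Uniqueness}\label{s:unique}

In this section $2\le d\le6$. Substituting $dH=F+(z+\frac12)U$ into \eqref{zeq} gives
\begin{equation}\label{zeq2}
z'=Z(z)+\frac{\Theta}{dU},
\end{equation}
where
\[
Z(z)=\frac{(2z+1)\big((d-2)z-1\big)}{2d}-\ep z,\qquad \Theta=dp-CF .
\]
Where $\Theta>0$, the right side of \eqref{zeq2} decreases in both $F$ and $U$. By \eqref{rep}, these two quantities increase with $zH$. This is the comparison principle that we will use, and it rests on the following inequality.

\begin{proposition}\label{p:key}
Assume \eqref{hyp}. Every wave with $\ti>0$ satisfies $\Theta>0$ on $(\tau_0,\ti)$.
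\end{proposition}

\subsection{Proof of Proposition \ref{p:key}}

We show that if $\Theta$ is ever nonpositive, it stays so. Let $\mu=\frac d{d+2}\ge\frac12$, and define the following functions of $z\ge0$:
\begin{equation}\label{ST}
S=\frac{4C}{d+2}+\frac{d(6-d)}{2(d+2)}+d\ep\Big(1-\frac1C\Big),\qquad T=S+\frac{d\mu}{C}.
\end{equation}
Expanding both sides shows that $CT=C^2-d(d+2)Z$. The function $S$ is increasing, and
\begin{equation}\label{elem}
S\ge\frac{4C}{d+2}\ge4z+\frac12,\qquad Z+\ep z\le\frac d8z^2 .
\end{equation}
The bounds on $S$ use $d\le6$. The bound on $Z$ holds because the two factors in the numerator of $Z$ have sum $dz$.

Along a wave, define
\begin{equation}\label{Psi}
\Psi=\begin{cases}Sp+\mu F+\frac\ep2CU-d\delta\rho,&\tau<0,\\[2pt] Tp+\frac\ep2CU-d\delta\rho,&\tau\ge0.\end{cases}
\end{equation}
The second expression equals the first plus $\mu\Theta/C$. By \eqref{Ueq} and \eqref{zeq2},
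\begin{align*}
\Theta'&=-d\delta\rho+C\big(p+\tfrac\ep2U\big)-(d+2)Fz'\\
&=Tp+\tfrac\ep2CU-d\delta\rho+(d+2)\Big(\frac ZC-\frac F{dU}\Big)\Theta .
\end{align*}
Therefore
\begin{equation}\label{Theq}
\Theta'=\Psi+\lambda\Theta,
\end{equation}
with $\lambda$ locally bounded on $(\tau_0,\ti)$. By \eqref{origin}, $\Theta(\tau_0)=0$ and $\lambda\to-\infty$ as $\tau\to\tau_0$.

\begin{lemma}\label{l:inner}
For any wave, if $\Theta\le0$ and $\Psi=0$ at a point $\tau\in(\tau_0,0)$, then $\Psi'<0$ there.
\end{lemma}

\begin{proof}
At such a point $p>0$, $F>0$ and $z'\le Z$. Using \eqref{zeq} to eliminate $H$ from \eqref{Ueq}, we get
\begin{align*}
(CU)'&=2p+U\big(dz'-2dz^2+\ep(dz+1)\big)\\
&\le2p+U\Big(\ep-\frac12-(d+2)z^2+\frac{d-4}{2}z\Big)\le2p+\mu U .
\end{align*}
For the last step, the bracket is at most $\frac12$ if $d\le4$, and at most $\frac12+\frac1{28}<\mu$ if $d=5,6$. Hence
\begin{align*}
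\Psi'&=S_zz'p-\delta\rho S-\mu\big(p+\tfrac\ep2U\big)+\tfrac\ep2(CU)'-d\delta^2\rho\\
&<p\,(S_zZ+\ep-\mu)-\delta\rho S .
\end{align*}
Since $\Psi=0$, we have $d\delta\rho\ge Sp$. Also $d(\ep-\mu)<2$. Thus
\[
d\Psi'<p\,(dS_zZ+2-S^2).
\]
Now $S_z=4+d(d+2)\ep/C^2$ and $C^2\ge4(d+2)z$. With \eqref{elem} and $d\le 6$, this gives
\[
dS_zZ\le4dZ+\frac{d^3}{32}\ep z\le4d(Z+\ep z)=4(d-2)z^2+(2d-8)z-2 .
\]
The right side is at most $16z^2+4z-2\le S^2-2$, so $\Psi'<0$.
\end{proof}

In the region $\tau\ge0$ we need to limit the growth of $U$. Since $Y\ge0$ there, \eqref{Ueq} gives $U'\le\ep U$, and this will be enough when $\delta\ge\ep$. The next lemma covers the remaining case of \eqref{hyp}, namely $m=0$ and $1<n<2$.

\begin{lemma}\label{l:growth}
Suppose that $\ep+\delta=1$ and $\nu:=\ep-\delta>0$. Every wave satisfies $U'/U<\delta\rho/(\rho-\nu)$ on $[0,\ti)$.
\end{lemma}

\begin{proof}
We may assume that $\ti>0$. For $\tau\ge0$ let
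\[
\Omega(\tau)=2\int_0^\infty E(x)\big(\rho e^{\delta x}-1\big)\,dx=\frac{2(\rho-\nu)}{\ep\nu}.
\]
We must show that $w=U'\Omega-U\Omega'$ is negative. This is true near $\ti$, by \eqref{Ueq} and \eqref{tail}. So it suffices to prove that $w'>0$ at any zero of $w$.

Write $\mathcal L=(\partial_\tau-1)(\partial_\tau-\ep)$. Then $\mathcal L\Omega=2(\rho-1)$, and \eqref{UVY} gives $\mathcal LU=2(\rho-1)+2(d-1)zH$. At a zero of $w$, therefore,
\[
\tfrac12w'=(d-1)zH\Omega-(\rho-1)(U-\Omega).
\]
By \eqref{Urep} and the bound $E\le xe^{-\ep x}\le1/(2\ep)$, we have $U-\Omega\le(d-1)H/\ep$. By \eqref{Ueq},
\[
2z>\ep-\frac{U'}U=\ep-\frac{\Omega'}{\Omega}=\frac{2(\rho-\ep)}{\ep\Omega},
\]
so that $z\Omega>(\rho-1)/\ep$. Together these give $w'>0$.
\end{proof}

\begin{lemma}\label{l:outer}
Assume \eqref{hyp}. For any wave, if $\Theta\le0$ and $\Psi=0$ at a point $\tau\in[0,\ti)$, then the right derivative of $\Psi$ is negative there.
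\end{lemma}

\begin{proof}
We have $\Psi=CU(\frac\ep2-\Lambda)$, where
\[
\Lambda=\frac1U\Big(\frac{d\delta}{C}\,\rho+\frac TC\,(\rho-1)\Big)>0 .
\]
We show that $\Lambda'>0$. By \eqref{ST}, $CT=\frac4{d+2}C^2+kC+d(\mu-\ep)$ with a constant $k\ge d\ep$. So $CT$ increases with $z$. On the other hand $T/C$ decreases, because $kC+2d(\mu-\ep)\ge d(2\mu-\ep)>0$. The logarithmic $z$-derivatives of $1/C$ and $T/C$ thus both lie in $[-2(d+2)/C,0]$. It follows that
\[
\frac{\Lambda'}{\Lambda}=\ell-\frac{U'}{U}-\gamma z',\qquad \ell=\frac{\delta\rho}{\rho-T/(T+d\delta)}>\delta,\qquad 0\le\gamma\le\frac{2(d+2)}{C}.
\]

Suppose first that $z'\le0$. It suffices to show that $U'/U<\ell$. If $\delta\ge\ep$, this follows from $U'\le\ep U$. Otherwise $\ep=1-\delta>\frac12$. Then
\[
T\ge d\ep\Big(1-\frac1C\Big)+\frac{d\mu}{C}\ge\frac d2,\qquad\text{so}\qquad \frac{T}{T+d\delta}\ge1-2\delta=\nu,
\]
and Lemma \ref{l:growth} applies.

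Suppose now that $z'>0$. Since $\Theta\le0$, we have $Z\ge z'>0$. Hence $(d-2)z>1$, and so $C>2$. As $p\le0$, equation \eqref{zeq} gives $CH\le U(2z^2+(1-\ep)z-z')$. Inserting this in \eqref{Ueq} and using \eqref{elem}, we find
\[
\frac{U'}U+\gamma z'\le\ep-\frac2C\big(dz^2+\ep z-(d+1)z'\big)\le\ep-\frac{2(d+2)\ep z}{C}=\ep\,\frac{2-C}{C}\le0 .
\]
So $\Lambda'>0$ in this case too.
\end{proof}

\begin{lemma}\label{l:trap}
Consider a wave, and assume either \eqref{hyp} or $\ti=0$. If $\Theta(\tau_1)\le0$ for some $\tau_1\in(\tau_0,\ti)$, then $\Theta\le0$ and $\Psi\le0$ on $[\tau_1,\ti)$.
\end{lemma}

\begin{proof}
Let $N$ be the set of points of $(\tau_0,\ti)$ at which $\Theta\le0$ and $\Psi\le0$. We first show that $N$ meets $(\tau_0,\tau_1]$. If $\Theta$ is positive somewhere before $\tau_1$, its next zero belongs to $N$ by \eqref{Theq}. Otherwise $\Theta\le0$ on $(\tau_0,\tau_1]$. If $\Psi$ were positive on this interval, \eqref{Theq} would give $\Theta'>0$ near $\tau_0$, where $\lambda<0$. This contradicts $\Theta(\tau_0)=0$.

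By Lemmas \ref{l:inner} and \ref{l:outer}, $\Psi<0$ just to the right of any point of $N$. By \eqref{Theq}, $\Theta<0$ there as well. Moreover $N$ is closed under increasing limits in $(\tau_0,\ti)$, since the only possible jump of $\Psi$, at $\tau=0$, equals $\mu\Theta/C$. So $N$ contains every point to the right of any of its points.
\end{proof}

If $\ti>0$, then \eqref{tail} shows that $\Theta\to-db+(d+2)b>0$ as $\tau\to\ti$. In view of Lemma \ref{l:trap}, this proves Proposition \ref{p:key}.

\subsection{Proof of Theorem \ref{t:unique}}

By Theorem \ref{t:exist}, it remains to rule out two distinct waves with the same $\ti>0$. Suppose that there are two, and label them so that $\beta_1>\beta_2$ in Lemma \ref{l:exp}. We compare them at equal values of $\tau$, on their common interval $[\bar\tau,\ti)$, where $\bar\tau$ is the larger of the two initial values. By \eqref{Frep}, \eqref{zeq2} and Proposition \ref{p:key}, the following holds at each $\tau>\bar\tau$:
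\begin{equation}\label{touch}
\text{if $z_1(\tau)=z_2(\tau)$ and $U_1<U_2$ on $[\tau,\ti)$, then $z_1'(\tau)>z_2'(\tau)$.}
\end{equation}
Indeed, in this situation $F_1\le F_2$, and so $\Theta_1\ge\Theta_2>0$ at $\tau$.

\emph{Step 1: $z_1<z_2$ near $\ti$.} Let $\alpha=\log(H_2/H_1)$, so that $\alpha'=z_1-z_2$. At equal values of $\tau$ the two waves have the same value of $u$. By \eqref{bessel} and \eqref{asym}, the corresponding radii satisfy $r_1-r_2\to a:=\kappa^{-1}\log(\beta_1/\beta_2)>0$, and
\[
H_i=\frac{u}{r_i}\Big(\kappa+\frac{d-1}{2r_i}+O(r_i^{-2})\Big).
\]
Hence $\alpha=(a+o(1))/r_2$. In particular $\alpha$ is positive near $\ti$ and tends to zero.

Integration by parts in \eqref{Urep} gives
\[
U_2-U_1=2(d-1)\int_\tau^{\ti}E'(s-\tau)(H_2-H_1)\,ds .
\]
Since $E'(0)=1$, it follows that $U_1<U_2$ near $\ti$. By \eqref{touch}, $\alpha''>0$ at every critical point of $\alpha$ near $\ti$. After such a point $\alpha$ would increase all the way to $\ti$, which is impossible. So $\alpha'<0$ near $\ti$.

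\emph{Step 2: $z_1<z_2$ on $(\bar\tau,\ti)$.} Let $(\tau_1,\ti)$, with $\tau_1\ge\bar\tau$, be the largest interval on which $z_1<z_2$. Since $\alpha$ decreases to zero there, $H_1<H_2$ on this interval, and hence $z_1H_1<z_2H_2$. By \eqref{Urep} and \eqref{Frep},
\begin{equation}\label{order}
U_1<U_2\quad\text{and}\quad F_1\le F_2\qquad\text{on }[\tau_1,\ti).
\end{equation}
If $\tau_1>\bar\tau$, then $z_1(\tau_1)=z_2(\tau_1)$, and \eqref{touch} gives $z_1>z_2$ just after $\tau_1$. This is a contradiction, so $\tau_1=\bar\tau$.

\emph{Step 3: the center.} One of $U_1$, $U_2$ vanishes at $\bar\tau$. By \eqref{order}, $0=U_1<U_2$ there. So $\bar\tau$ is the initial point of the first wave and an interior point of the second. At $\bar\tau$, \eqref{origin} gives $\Theta_1=0$ and $F_1>0$. Since $z_1\le z_2$ and $F_1\le F_2$,
\[
\Theta_2=dp-C_2F_2\le dp-C_1F_1=0 .
\]
This contradicts Proposition \ref{p:key}. \qed

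\section{The Critical Speed}\label{s:crit}

\subsection{Proof of Theorem \ref{t:crit} for $d\le6$}

By Lemma \ref{l:mono}, a profile of speed $n$ gives a wave with $\ti=0$. Suppose that there is one. We work near $\ti$, where $\xi=-\tau$ is small. Lemma \ref{l:alg} gives $U\le M\xi^2r^{-2}=o(\xi^2)$. So, by \eqref{Frep},
\[
p=\delta\xi\big(1-\tfrac12\delta\xi+o(\xi)\big),\qquad F=\tfrac12\delta\xi^2\big(1-\tfrac13\delta\xi+o(\xi)\big).
\]
Define $\zeta$ by $\big((d+2)\zeta+1\big)F=dp$. Then $0<\zeta\le M/\xi$, and
\[
\Theta=(d+2)F\,(\zeta-z).
\]
Let $\Psi^*$ be the first expression in \eqref{Psi} with $z$ replaced by $\zeta$. Since $S\ge C/2$ by \eqref{elem},
\[
\Psi^*\ge d\Big(\frac{p^2}{2F}-\delta\rho\Big)=\frac d3\,\delta^2\xi+o(\xi)>0 .
\]
If $\Theta\le0$ at any point of $(\tau_0,0)$, then Lemma \ref{l:trap} gives $z\ge\zeta$ and $\Psi\le0$ near $\ti$. But $S$ and $C$ are increasing, so $z\ge\zeta$ implies $\Psi\ge\Psi^*>0$. We conclude that $y:=\zeta-z$ is positive.

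Differentiating the definition of $\zeta$ gives $(d+2)F\big(\zeta'-Z(\zeta)\big)=\Psi^*>0$. The function $Z$ is convex, with $Z_z\ge\frac{2(d-2)}dz-2$. Subtracting \eqref{zeq2}, we obtain
\[
\frac{y'}{y}>\frac{2(d-2)}{d}\,z-2-\frac{d+2}{d}\,\frac FU .
\]
Now $z=-(\log H)'$. Also $(\log r)'=H/U$, so that $F/U\le V/U=(\log(r^dH))'$. Hence the positive function
\[
P=e^{2\tau}\,y\,H^{\frac{2(d-2)}d}\,(r^dH)^{\frac{d+2}d}=e^{2\tau}\,y\,r^{d+2}H^{3-\frac2d}
\]
is increasing near $\ti$. On the other hand, $y\le M/\xi$ and Lemma \ref{l:alg} give
\[
P\le M\xi^{2-\frac2d}\,r^{d-4+\frac4d}\le Mr^{d-8+\frac8d}.
\]
The last exponent is negative for $2\le d\le6$, so $P\to0$. This is a contradiction. \qed

\subsection{Proof of Theorem \ref{t:crit} for $d\ge7$}

By Proposition \ref{p:exist} and Lemma \ref{l:cont}(2), every $\tau_0<0$ close to zero is the initial value of a wave, and $a:=\ti-\tau_0\to0$ uniformly as $\tau_0\to0$. In view of \eqref{speeds} and Lemma \ref{l:alg}, it suffices to show that no wave with small $a$ has $\ti>0$. We use Pohozaev's argument \cite{Poh}. In this proof, constants depend only on $d$, $n$ and $m$.

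Suppose that $\ti>0$. Regard the right side of \eqref{Vrep} as a function of $u$, and write it as $f(u)+g(u)$, where $f$ is the integral containing $p$ and $g$ is the one containing $H$. Let $\mathcal F$ and $\mathcal G$ be their primitives vanishing at $u=0$. By Lemma \ref{l:exp}, $u$ decays exponentially. Multiplying $-\Delta u=f(u)+g(u)$ by $u$ and by $ru_r$, and integrating over $\R^d$, gives
\begin{equation}\label{poh}
\int|\nabla u|^2=\int u(f+g),\qquad \frac{d-2}{2d}\int|\nabla u|^2=\int(\mathcal F+\mathcal G).
\end{equation}

We have $f(0)=0$ and $f_u(0)=-\kappa^2$, while
\[
f_{uu}=e^{2\ep\tau}\big((1+\ep)(f-p)+\delta\rho\big)=\delta+O(a).
\]
Take $\theta=\frac7{20}\in(\frac13,\frac12)$. For small $a$,
\[
\theta uf-\mathcal F=\Big(\frac12-\theta\Big)\kappa^2u^2+\delta\Big(\frac\theta2-\frac16+O(a)\Big)u^3\ge0 .
\]
Since $H$ is an increasing function of $u$, we have $0\le g\le MuH$ and $\mathcal G\le Mu^2H$. Using $H=-u_r/r$, integration by parts and Hardy's inequality,
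\[
\int u^2H=\frac{d-2}{3}\int\frac{u^3}{r^2}\le Ma\int|\nabla u|^2 .
\]
So \eqref{poh} implies $\frac{d-2}{2d}\le\theta+Ma$. For $d\ge7$ the left side is at least $\frac5{14}>\theta$, which is a contradiction when $a$ is small. \qed

\section{Discussion}\label{s:disc}

We have determined the set of speeds of radial solitary waves of \eqref{magma}: it is $(n,\infty)$ for $2\le d\le6$ and $[n,\infty)$ for $d\ge7$. For the parameters used in geophysics, $d\in\{2,3\}$, $n\ge2$ and $0\le m\le1$, each speed $c>n$ carries exactly one wave, and that wave decays exponentially. In particular, the benchmark problems of \cite{SimSp} have well defined exact solutions.

We have not proved uniqueness at speeds $c>n$ when $d\ge7$, or when $0<m<2-n$. Both restrictions enter only through Proposition \ref{p:key}. The comparison argument itself applies, for all parameters, to any two waves on which $\Theta>0$.

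Our results also concern radial profiles only. We do not know whether every localized traveling wave of \eqref{magma} is radially symmetric. Nor have we shown that the height $Q(0)$ increases with $c$, as the computations of \cite{SimSp} indicate.

\end{document}
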